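\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Tr{{\rm Tr}\,}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\RR{{\mathcal R}}

\begin{document}

\title[Quantum central limit theorem]{Berry--Esseen and entropic bounds in the
quantum central limit theorem under fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the central limit theorem of Cushen and Hudson we prove Berry--Esseen
inequalities in trace distance, under moments of order $2<s\le 3$ or $s=4$, with
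constants that do not depend on the number of modes. We also show that four moments
give the relative entropy the asymptotics $c/n+o(1/n)$ for any number of modes, and
we characterize the states for which it is $O(n^{-\alpha})$, $0<\alpha\le1$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $R=(Q_1,P_1,\dots,Q_m,P_m)$ be the position and momentum operators of $m$
bosonic modes. We normalize them by $[R_j,R_k]=2i\,\Omega_{jk}$, where $\Omega$ is
the standard symplectic matrix. A trace class operator $A$ on $L^2(\R^m)$ is
determined by its characteristic function
$$
\hat A(z)=\Tr A\,e^{i\la z,R\ra},\qquad z\in\R^{2m}.
$$

Let $\sigma_1,\dots,\sigma_n$ be states with mean zero and finite covariance matrices
$V_k$, defined by $\la V_kz,z\ra=\Tr\sigma_k\la z,R\ra^2$. Given weights $t_k>0$ with
sum 1, their convolution is the state $\rho$ such that
\begin{equation}\label{conv}
\hat\rho(z)=\hat\sigma_1(\sqrt{t_1}\,z)\cdots\hat\sigma_n(\sqrt{t_n}\,z).
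\end{equation}
It describes one output of a network of beam splitters with independent inputs
$\sigma_k$. We compare it with the Gaussian state $\tau$ which has the same covariance:
$$
\hat\tau(z)=e^{-\la Vz,z\ra/2},\qquad V=t_1V_1+\dots+t_nV_n.
$$

Two quantities will control the approximation. The first is the Lyapunov ratio
$$
L_s=\sum_{k=1}^n t_k^{s/2}\,\Tr\sigma_kH^{s/2},\qquad H=\la V^{-1}R,R\ra.
$$
The second is the largest symplectic eigenvalue $\nu\ge1$ of $V$. Thus $(\nu-1)/2$ is
the largest mean photon number among the normal modes of $\tau$.

\begin{theorem}\label{T1}
Let $2<s\le3$ and $\max_kt_k\le\frac18$. With an absolute constant $C$,
\begin{equation}\label{BE}
\|\rho-\tau\|_1\le\frac{C}{s-2}\,\nu^{s-2}L_s.
\end{equation}
\end{theorem}

Here $\|\cdot\|_1$ is the trace norm. The constant does not depend on $m$, and
nothing is assumed about the inputs apart from their moments.

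Now let all inputs be equal to $\sigma$, and let $t_k=1/n$. We then write $\rho_n$ for
the convolution and put $\beta_s=\Tr\sigma H^{s/2}$. In this case $\nu$ enters only
through an exponentially decaying term.

\begin{theorem}\label{T2}
There are absolute constants $C,c>0$, and constants $c_s>0$ depending on $s$ alone,
such that for all $n\ge1$
\begin{align}
\|\rho_n-\tau\|_1&\le\frac{C\beta_s}{n^{(s-2)/2}}
+16\exp\Big\{-\frac{c_s\,n}{\nu^2\beta_s^{2/(s-2)}}\Big\}\qquad(2<s\le3),\label{iid3}\\
\|\rho_n-\tau\|_1&\le C\sqrt{\frac{\beta_4}{n}}
+16\exp\Big\{-\frac{c\,n}{\nu^2\beta_4}\Big\}.\label{iid4}
\end{align}
\end{theorem}

If the quadratures of the normal modes have bounded kurtosis, then $\beta_4=O(m^2)$.
For bounded $\nu$, the bound \eqref{iid4} is then $O(m/\sqrt n)$, and the central limit
theorem holds as soon as $m=o(\sqrt n)$. In Remark \ref{sharp} we show that this range
cannot be enlarged in the class $\beta_4=O(m^2)$. The same example shows that the power
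of $\nu$ in \eqref{BE} is optimal, as are the exponents in \eqref{iid3}--\eqref{iid4} up
to the constants $c_s$ and $c$.

The convergence of $\rho_n$ to $\tau$ was discovered by Cushen and Hudson [C-H].
Becker, Datta, Lami and Rouz\'e [B-D-L-R] obtained, under third moments, the rate
$n^{-1/2}$ in the Hilbert--Schmidt norm and the rate $n^{-1/(2m+2)}$ in the trace norm.
The order $n^{-1/2}$ in the trace norm was reached by Beigi and Mehrabi [B-M] under a
moment condition growing with $m$, and by Beigi, Goodarzi and Mehrabi [B-G-M] under
third moments. A limit theorem for channels is given in [M-L-W]. In the rates just
quoted the implied constants depend on the state and on $m$, and we know of no earlier
bound that is uniform in the number of modes.

Unequal weights occur in the model of an optical fibre studied in [B-D-L-R]. A cascade
of $n$ beam splitters with transmissivity $\lambda^{1/n}$ and environment $\sigma$ acts as
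one beam splitter with environment \eqref{conv}, where $t_k$ is proportional to
$\lambda^{k/n}$. By \eqref{BE}, under third moments it approaches a Gaussian channel in
the diamond norm at the rate $n^{-1/2}$, in place of the rate $n^{-1/(2m+2)}$ found there.

For classical random vectors the dependence on the dimension has been studied over
convex sets, see [Be], [F-K], and an absolute constant in front of $L_3$ was obtained
recently in [Lg], [Z2]. In total variation, which corresponds to the trace distance,
lattice distributions rule out any classical bound by moments alone.

We turn to the relative entropy
$$
D_n=D(\rho_n\|\tau)=\Tr\rho_n(\log\rho_n-\log\tau).
$$
The bound $D_n=O(1/n)$ was proved in [B-M] under a Poincar\'e inequality. In [B-G-M] it
was proved under four moments for $m=1$, and under $4+\delta$ moments for $m\ge2$. The
next theorem settles the remaining endpoint, identifies the constant, and gives the exact
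condition for this rate.

When $\beta_3<\infty$, let $\kappa(z)=\Tr\sigma\la z,R\ra^3$, and let $K$ be the operator
with $\hat K=-\frac i6\,\kappa\,\hat\tau$. Denote by $p_k$ the positive eigenvalues of
$\tau$, and by $K_{kl}$ the matrix of $K$ with respect to the corresponding eigenvectors.

\begin{theorem}\label{T3}
Let $m\ge1$ be arbitrary.

$a)$ If $\beta_4<\infty$, then
\begin{equation}\label{const}
\lim_{n\to\infty}nD_n=\frac12\sum_{k,l}|K_{kl}|^2\,
\frac{\log p_k-\log p_l}{p_k-p_l}<\infty,
\end{equation}
where the fraction means $1/p_k$ if $p_k=p_l$.

$b)$ If $\beta_s<\infty$ with $2<s<4$, then $D_n=o\big((n\log n)^{-(s-2)/2}\big)$.

$c)$ Let $0<\alpha\le1$. Then $D_n=O(n^{-\alpha})$ if and only if
\begin{equation}\label{tail}
\Tr\sigma\,1_{\{H>T\}}=O\big(T^{-1-\alpha}\log^\alpha T\big),\qquad T\to\infty.
\end{equation}
\end{theorem}

Unlike the first two theorems, this one concerns a fixed state, and no uniformity in $m$
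is claimed. Parts $a)$ and $b)$ have the same form as the entropic central limit theorem
on the line, due to Bobkov, Chistyakov and G\"otze [B-C-G2]. Part $c)$ is in the spirit
of Ibragimov's criterion for distribution functions [I].

Our method comes from the work of the same three authors on local limit theorems with
fractional moments [B-C-G1, Theorem 1.3 and Section 10]. They replace the characteristic
function of a summand by a smooth one with the same derivatives at zero, and expand the
$n$-th power by the binomial formula. The term that is linear in the difference is kept
intact, since it carries the information about the tails. Expansions of this kind go back
to Bergstr\"om [Bg]. To state the quantum version, put
\begin{equation}\label{Tk}
v(z)=\hat\sigma(z/\sqrt n),\qquad\gamma(z)=\hat\tau(z/\sqrt n),\qquad
\hat T_k=\binom nk(v-\gamma)^k\gamma^{n-k}.
\end{equation}

\begin{theorem}\label{T4}
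Let $\beta_s<\infty$, $2<s\le3$. For every fixed integer $p\ge1$,
$$
\Big\|H^{1/2}\Big(\rho_n-\sum_{k=0}^{p-1}T_k\Big)H^{1/2}\Big\|_1
=O\big(n^{-p(s-2)/2}\big).
$$
\end{theorem}

The logarithms in Theorem \ref{T3} come from the linear term $T_1$. The separation of
linear and quadratic terms also gives Theorem \ref{T2}.

In [B-C-G1] the remainders are estimated by Fourier inversion. We estimate them directly
in the trace norm, which avoids factors depending on $m$. Two facts make this possible.
A state with finite variance is differentiable under translations of the phase space.
Moreover, up to an admissible error, a single quantum input can be exchanged for a
classical random translation.

The auxiliary results come first, and the main proofs are given at the end.

\medskip
{\it Contents}

1. Introduction.

2. Characteristic functions and the trace norm.

3. Regularity of convolutions.

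4. Replacement of one factor.

5. Binomial expansion. Proof of Theorem 1.4.

6. Bounds on the relative entropy.

7. Proof of Theorem 1.3.

8. Proof of Theorems 1.1 and 1.2.

\section{{\bf Characteristic Functions and the Trace Norm}}

In Sections 2--4 and 8 the letter $C$ denotes absolute constants. Put
$a_j=(Q_j+iP_j)/2$, $N_j=a_j^*a_j$ and $N=\sum_jN_j$. Let $g(z)=e^{-|z|^2/2}$ be the
characteristic function of the vacuum. We use the following standard facts, see [H], [S].

\smallskip
(F1) There is a strongly continuous family of unitaries $W_x$, $x\in\R^{2m}$, with
$W_x^*RW_x=R+x$. The characteristic function of $W_xAW_x^*$ is $e^{i\la x,z\ra}\hat A(z)$.
For a symplectic matrix $S$, the function $\hat A(Sz)$ also belongs to a unitary conjugate
of $A$.

(F2) For $0<u<1$, the function $\hat A(\sqrt u\,z)\hat B(\sqrt{1-u}\,z)$ is the
characteristic function of a partial trace of a unitary conjugate of $A\otimes B$.

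(F3) (Williamson's theorem.) A symplectic transformation brings the covariance matrix of
any state to the form ${\rm diag}(\nu_1,\nu_1,\dots,\nu_m,\nu_m)$ with $\nu_j\ge1$. The
Gaussian state with this covariance is the thermal state
$$
\prod_{j=1}^m\frac1{\theta_j+1}\Big(\frac{\theta_j}{\theta_j+1}\Big)^{N_j},
\qquad\theta_j=\frac{\nu_j-1}2.
$$

(F4) For any state $\sigma$, the product $\hat\sigma g$ is the characteristic function of
a random vector $X$ in $\R^{2m}$, the outcome of the heterodyne measurement. The joint law
of the variables $\Gamma_j=(X_{2j-1}^2+X_{2j}^2)/4$ is obtained as follows. Draw
$(k_1,\dots,k_m)$ from the distribution of $(N_1,\dots,N_m)$ in the state $\sigma$, and then
take independent Gamma variables with shapes $k_j+1$ and scale 1.

\smallskip
The theorems do not change when one symplectic transformation is applied to all inputs.
So we assume that $V$ has the form in (F3). Then $\nu=\max_j\nu_j$ and
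$$
H=\sum_{j=1}^m\frac{4N_j+2}{\nu_j}.
$$
We write $|x|_V=\la V^{-1}x,x\ra^{1/2}$.

\begin{definition}
If $t>0$ and $f(z)=\hat A(\sqrt t\,z)$, put $\|f\|_{(t)}=\|A\|_1$. If $f$ is the Fourier
transform of a finite complex measure, let $\|f\|_{(0)}$ be the total variation of that
measure.

A {\it factor of weight} $t>0$ is a function $f(z)=\hat\sigma(\sqrt t\,z)$, where $\sigma$
is a state with mean zero and finite covariance $V_\sigma$. The matrix $tV_\sigma$ is called
the covariance of $f$. The factor is Gaussian if $\sigma$ is Gaussian.
\end{definition}

By (F1) and (F2),
\begin{equation}\label{mult}
\|fh\|_{(t+w)}\le\|f\|_{(t)}\|h\|_{(w)},\qquad t,w\ge0.
\end{equation}
A product of factors is a factor, and both the weights and the covariances add. Note that
$g^t$ plays two roles. It is a factor of weight $t$, and it is also the Fourier transform
of the normal law $N(0,tI)$.

If $f$ is a factor with weight $t$ and covariance $U$, then by (F4) $fg^t$ is the
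characteristic function of a random vector $\xi_f$ with mean zero and covariance $U+tI$.
Products of factors correspond to sums of independent vectors. Put
$$
M_s(f)=\E\,|\xi_f|_V^s.
$$

\begin{lemma}\label{mom}
Let $2\le s\le4$, and let $f(z)=\hat\sigma(\sqrt t\,z)$ be a factor. Then
$$
M_s(f)\le8\,t^{s/2}\,\Tr\sigma H^{s/2}.
$$
If $Z$ is a centered Gaussian vector whose covariance does not exceed that of $\xi_f$, then
$\E\,|Z|_V^s\le3M_s(f)$.
\end{lemma}

\begin{proof}
Condition on $(k_1,\dots,k_m)$ in (F4). The $L^2$-norm of $\Gamma_j$ is at most
$\sqrt2\,(k_j+1)$. Hence the $L^2$-norm of $|X|_V^2=\sum4\Gamma_j/\nu_j$ is at most
$2\sqrt2\sum(4k_j+2)/\nu_j$. Since $s/2\le2$, the first claim follows. The second follows
from $\E\,|Z|_V^4\le3\,(\E\,|Z|_V^2)^2$ and Jensen's inequality.
\end{proof}

\section{{\bf Regularity of Convolutions}}

Multiplying a characteristic function by $\la x,z\ra$ amounts to differentiating the
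operator along translations in the direction $x$. The next lemma is a trace norm version of
the familiar bound on quantum Fisher information by the variance of the generator, cf. [H].

\begin{lemma}\label{der}
If $f$ is a factor with weight $w$ and covariance $U$, then
\begin{equation}\label{d1}
\|\la x,\cdot\ra f\|_{(w)}\le w^{-1}\la U\Omega x,\Omega x\ra^{1/2}.
\end{equation}
If $f$ is Gaussian, then also
\begin{equation}\label{d2}
\|\la x,\cdot\ra f\|_{(w)}\le\sqrt2\,\la U^{-1}x,x\ra^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $w=1$ and $f=\hat\sigma$. For $M=\frac12\la\Omega x,R\ra$ the
commutation relations give $[e^{i\la z,R\ra},M]=\la x,z\ra e^{i\la z,R\ra}$. Therefore
$\la x,z\ra\hat\sigma(z)$ is the characteristic function of $M\sigma-(M\sigma)^*$. With
$\|\cdot\|_2$ the Hilbert--Schmidt norm, we have
$\|M\sigma\|_1\le\|M\sigma^{1/2}\|_2=\frac12\la U\Omega x,\Omega x\ra^{1/2}$. This
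gives \eqref{d1}.

The inequality \eqref{d2} is invariant under symplectic transformations, so by (F3) we may
assume that $U\ge I$. Then $f=gh$, where $h$ is the characteristic function of a vector
$Y\sim N(0,U-I)$. Put $y=U^{-1}x$. Then
$$
\la x,z\ra f(z)=\la y,z\ra g(z)\,h(z)-i\,g(z)\,\E\,\la y,Y\ra e^{i\la z,Y\ra}.
$$
By \eqref{d1} and \eqref{mult}, the norm of this function is at most
$|y|+\la(U-I)y,y\ra^{1/2}\le\sqrt2\,\la Uy,y\ra^{1/2}$.
\end{proof}

\begin{definition}
A factor $F$ of weight $w$ is {\it $a$-regular} if, for all $x$,
$$
\|\la x,\cdot\ra^jF\|_{(w)}\le(a|x|_V)^j,\qquad j=1,2,3,4.
$$
\end{definition}

By \eqref{mult}, an $a$-regular factor stays $a$-regular when it is multiplied by any other
factor. Higher derivatives are obtained by placing one derivative on each of several factors,
as is done for classical densities in [B-C-G3].

\begin{corollary}\label{reg}
$a)$ A Gaussian factor with covariance at least $uV$ is $\sqrt{8/u}$-regular.

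$b)$ A product of four factors, each with weight at least $w$ and covariance at most $V$, is
$(\nu/w)$-regular.

$c)$ Let $F$ be a product of factors with weights at most $\frac18$. If $F$ has weight at least
$\frac78$ and covariance at most $V$, then it is $8\nu$-regular.
\end{corollary}

\begin{proof}
For $a)$, write the factor as the fourth power of a Gaussian factor, and use \eqref{d2} and
\eqref{mult}. For $b)$, use \eqref{d1} together with
$\la V\Omega x,\Omega x\ra=\la Vx,x\ra\le\nu^2|x|_V^2$. For $c)$, form three groups of factors
with weights in $[\frac18,\frac14]$. The remaining group has weight at least $\frac18$, so
$b)$ applies.
\end{proof}

\section{{\bf Replacement of One Factor}}

For $r=2,3$, introduce the Taylor remainders
$$
\RR^r_x(z)=e^{i\la x,z\ra}-\sum_{j=0}^r\frac{(i\la x,z\ra)^j}{j!}
=\frac{(i\la x,z\ra)^{r+1}}{r!}\int_0^1(1-u)^re^{iu\la x,z\ra}\,du.
$$
Let $F$ be an $a$-regular factor of weight $w$. We apply the integral formula with $r$ and
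with $r-1$, and use $\|e^{i\la x,\cdot\ra}\|_{(0)}=1$. This gives
\begin{equation}\label{tay}
\|\RR^r_xF\|_{(w)}\le\min\big\{(a|x|_V)^r,(a|x|_V)^{r+1}\big\}\le(a|x|_V)^s,
\qquad r\le s\le r+1.
\end{equation}
Suppose that a signed measure $\mu$ has zero moments of orders $0,\dots,r$. Then its Fourier
transform is $\hat\mu=\int\RR^r_x\,d\mu(x)$, and
\begin{equation}\label{meas}
\|\hat\mu F\|_{(w)}\le a^s\int|x|_V^s\,d|\mu|(x).
\end{equation}
The difference of two factors need not be the Fourier transform of a finite measure.
Nevertheless, it obeys a bound of the same form.

\begin{proposition}\label{rep}
Let $2<s\le4$. Let $f_1,f_2$ be factors of weight $t$ whose derivatives at zero agree in all
orders less than $s$. For every $a$-regular factor $F$ of weight $w$,
$$
\|(f_1-f_2)F\|_{(t+w)}\le Ca^s\big(M_s(f_1)+M_s(f_2)\big).
$$
\end{proposition}

\begin{proof}
Let $\varphi_j=f_jg^t$ be the characteristic function of $\xi_{f_j}$. From
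$1=(1-g^{2t})^2+(2-g^{2t})g^{2t}$ we get
\begin{equation}\label{split}
(f_1-f_2)F=(f_1-f_2)\cdot(1-g^{2t})^2F+(2-g^{2t})\,g^t\cdot(\varphi_1-\varphi_2)F.
\end{equation}

The function $(1-g^{2t})^2$ is the Fourier transform of $\delta_0-2N(0,2tI)+N(0,4tI)$, and
the moments of this measure vanish up to order 3. By \eqref{meas} and Lemma \ref{mom},
$\|(1-g^{2t})^2F\|_{(w)}\le Ca^sM_s(f_1)$. Since $\|f_1-f_2\|_{(t)}\le2$, the first term in
\eqref{split} satisfies the required bound.

In the second term $\|2-g^{2t}\|_{(0)}\le3$ and $\|g^t\|_{(t)}=1$. It remains to apply
\eqref{meas} to the difference of the laws of $\xi_{f_1}$ and $\xi_{f_2}$.
\end{proof}

For \eqref{iid4} we need a separate estimate of the cubic term.

\begin{lemma}\label{cub}
If $\sigma$ has mean zero, covariance $V$ and $\beta_4<\infty$, then
$\|\kappa\hat\tau\|_{(1)}\le C\sqrt{\beta_4}$.
\end{lemma}

\begin{proof}
With $\zeta_j=z_{2j-1}+iz_{2j}$ we have $\la z,R\ra=\sum(\zeta_ja_j^*+\bar\zeta_ja_j)$.
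Reordering a product of three of the operators $a_j,a_j^*$ produces only linear terms, and
these have mean zero. Hence $\kappa=2\,{\rm Re}\,(\kappa_1+3\kappa_2)$, where
$$
\kappa_1=\sum_{j,k,l}(\Tr\sigma a_la_ja_k)\,\bar\zeta_j\bar\zeta_k\bar\zeta_l,\qquad
\kappa_2=\sum_{j,k,l}(\Tr\sigma a_l^*a_ja_k)\,\bar\zeta_j\bar\zeta_k\zeta_l.
$$
Complex conjugation preserves $\|\cdot\|_{(1)}$, so it is enough to treat $\kappa_1$ and
$\kappa_2$.

Denote the coefficients of $\kappa_2$ by $b_{jkl}$. They vanish if $\theta_l=0$, because then
$a_l\sigma^{1/2}=0$, and we omit such indices $l$. The thermal state satisfies
$[a_j^*,\tau]=a_j^*\tau/(\theta_j+1)$ and $[a_l,\tau]=-a_l\tau/\theta_l$. Consequently,
$i\bar\zeta_j\hat\tau$ and $i\zeta_l\hat\tau$ are the characteristic functions of
$a_j^*\tau/(\theta_j+1)$ and $a_l\tau/\theta_l$. Write $\hat\tau(z)=\hat\tau(z/\sqrt3)^3$ and
give one of the three variables to each copy. The map in (F2) is a linear contraction of the
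trace norm, so
\begin{align*}
\|\kappa_2\hat\tau\|_{(1)}
&\le3^{3/2}\,\Big\|\sum_{j,k,l}b_{jkl}\,\frac{a_j^*\tau}{\theta_j+1}\otimes
\frac{a_k^*\tau}{\theta_k+1}\otimes\frac{a_l\tau}{\theta_l}\Big\|_1\\
&\le3^{3/2}\Big(\sum_{j,k,l}\frac{|b_{jkl}|^2}{(\theta_j+1)(\theta_k+1)\theta_l}\Big)^{1/2}.
\end{align*}
In the last step we split off $(\tau^{1/2})^{\otimes3}$ on the right and used the
Cauchy--Schwarz inequality. We also used that $(a_j^*\tau^{1/2})_j$ and $(a_l\tau^{1/2})_l$ are
orthogonal systems of Hilbert--Schmidt operators, with squared norms $\theta_j+1$ and $\theta_l$.

These orthogonality relations involve second moments only, so they hold for $\sigma$ as well.
The number $b_{jkl}$ is the scalar product of $a_l\sigma^{1/2}$ and $a_ja_k\sigma^{1/2}$.
Bessel's inequality gives
$$
\sum_l\frac{|b_{jkl}|^2}{\theta_l}\le\|a_ja_k\sigma^{1/2}\|_2^2\le\Tr\sigma N_jN_k.
$$
Since $\sum N_j/(\theta_j+1)\le H$ and these operators commute, the triple sum is at most
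$\beta_4$. For $\kappa_1$ the argument is the same, with $a_l^*$ and $\theta_l+1$ in place of
$a_l$ and $\theta_l$, and with all indices $l$ retained.
\end{proof}

\begin{proposition}\label{rep4}
Under the assumptions of Lemma $\ref{cub}$, for $f(z)=\hat\sigma(\sqrt t\,z)$,
$$
\|(f-\hat\tau^{\,t})\,\hat\tau^{1/4}\|_{(t+1/4)}\le C\big(t^{3/2}\sqrt{\beta_4}+t^2\beta_4\big).
$$
\end{proposition}

\begin{proof}
Use \eqref{split} with $f_1=f$, $f_2=\hat\tau^{\,t}$ and $F=\hat\tau^{1/4}$. The factor $F$ is
$\sqrt{32}$-regular. As before, the first term is at most $CM_4(f)\le Ct^2\beta_4$. In the
second term,
$$
\varphi_1-\varphi_2=-\tfrac i6\,t^{3/2}\kappa+\E\,\RR^3_{\xi_{f_1}}-\E\,\RR^3_{\xi_{f_2}}.
$$
The remainders contribute at most $Ct^2\beta_4$, by \eqref{tay} and Lemma \ref{mom}. Finally,
$\|\kappa F\|_{(1/4)}=8\,\|\kappa\hat\tau\|_{(1)}$, and Lemma \ref{cub} applies.
\end{proof}

\section{{\bf Binomial Expansion. Proof of Theorem 1.4}}

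In Sections 5--7 the state $\sigma$ is fixed and $n$ is large. The constants may depend on
$\sigma$ and on other fixed parameters, but not on $n$.

If $\theta_j=0$, then $\Tr\sigma N_j=0$, so $\sigma$ is the tensor product of the vacuum in
mode $j$ with a state of the other modes. The same vacuum splits off from $\rho_n$, $\tau$,
$T_k$ and $K$. We discard such modes and assume that all $\theta_j>0$.

Let $X$ and $Z$ be the heterodyne vectors of $\sigma$ and $\tau$. They have mean zero and
covariance $V+I$, and $Z$ is Gaussian. Since $\hat\rho_ng=(vg^{1/n})^n$, the heterodyne vector
of $\rho_n$ is
\begin{equation}\label{Yn}
Y_n=(X^{(1)}+\dots+X^{(n)})/\sqrt n,
\end{equation}
where the $X^{(j)}$ are independent copies of $X$.

Let $\mu_n$ be the law of $X/\sqrt n$ minus the law of $Z/\sqrt n$, and write $\RR_x=\RR_x^2$.
Then $(v-\gamma)g^{1/n}=\hat\mu_n=\int\RR_x\,d\mu_n(x)$. Hence
\begin{equation}\label{Trep}
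\hat T_k=\binom nk\int\!\cdots\!\int\RR_{x_1}\cdots\RR_{x_k}\,\hat\tau_k\;
d\mu_n(x_1)\cdots d\mu_n(x_k),
\end{equation}
where $\hat\tau_k=\gamma^{n-k}g^{-k/n}$. For fixed $k$ and large $n$, this is the characteristic
function of the thermal state $\tau_k$ with covariance $V-\frac kn(V+I)$. That matrix lies
between $I$ and $V$.

For $2\le r\le3$ put $\|A\|_{[r]}=\|H^{r/4}AH^{r/4}\|_1$. We use the same notation for the norm
of $\hat A$. Clearly $\|A\|_{[2]}\le C\|A\|_{[r]}$.

\begin{lemma}\label{wei}
For fixed $k\ge1$ and $2\le r\le3$,
$$
\|\RR_{x_1}\cdots\RR_{x_k}\hat\tau_k\|_{[r]}\le C\,|x_1|^r\cdots|x_k|^r.
$$
\end{lemma}

\begin{proof}
From $W_x^*RW_x=R+x$ we get $W_x^*H^2W_x\le C(1+|x|)^4H^2$. The power $r/4$ is operator
monotone, so
\begin{equation}\label{shift}
\|W_xAW_x^*\|_{[r]}\le C(1+|x|)^r\|A\|_{[r]}.
\end{equation}
For a fixed polynomial $P$, the function $P\hat\tau_k$ corresponds to a linear combination of
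operators $M\tau_kM'$, where $M,M'$ are monomials in $R$. The moments of $\tau_k$ are bounded
uniformly in $n$, so $\|P\hat\tau_k\|_{[r]}\le C$.

If $|x_j|\le1$, use the integral formula for $\RR_{x_j}$. It contributes
$C|x_j|^3\le C|x_j|^r$. If $|x_j|>1$, treat the four terms of $\RR_{x_j}$ separately. By
\eqref{shift}, each contributes at most $C|x_j|^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{Trep} and Lemmas \ref{wei} and \ref{mom},
\begin{equation}\label{Tb}
\|T_k\|_{[s]}=O\big(n^{-k(s-2)/2}\big).
\end{equation}

Put $r_q=\rho_n-\sum_{k<q}T_k$. For $0\le u\le1$, the function $v_u=(1-u)\gamma+uv$ is a factor
with weight $1/n$ and covariance $V/n$. Taylor's formula in $u$ gives
$$
\hat r_q=q\binom nq\int_0^1(1-u)^{q-1}(v-\gamma)^q\,v_u^{n-q}\,du.
$$
Split $v_u^{n-q}$ into $4q$ factors of weight at least $1/(5q)$. By Corollary \ref{reg}\,$b)$,
they form $q$ factors which are $5q\nu$-regular. Attach one of these to each copy of $v-\gamma$.
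Proposition \ref{rep} and \eqref{mult} then yield
\begin{equation}\label{rq}
\|r_q\|_1=O\big(n^{-q(s-2)/2}\big).
\end{equation}

It remains to insert the weight. By (F4) and Jensen's inequality,
$\Tr\rho_nH^{s/2}\le C\,\E\,|Y_n|^s$. The right-hand side is bounded, by Rosenthal's inequality.
Together with \eqref{Tb}, this shows that $\|r_q\|_{[s]}=O(1)$. Let $\Pi=1_{\{H\le T\}}$ and write
$r_q=\Pi r_q\Pi+(1-\Pi)r_q+\Pi r_q(1-\Pi)$. We obtain
$$
\|r_q\|_{[2]}\le T\,\|r_q\|_1+C\,T^{-(s-2)/4}\|r_q\|_{[s]}.
$$
Take $T=n^{2p}$ and $q\ge p+4p/(s-2)$. By \eqref{rq}, both terms are $O(n^{-p(s-2)/2})$. Since
$r_p=T_p+\dots+T_{q-1}+r_q$, the theorem follows from \eqref{Tb}.
\end{proof}

\section{{\bf Bounds on the Relative Entropy}}

The state $\tau$ is diagonal in the photon number basis, with eigenvalues $0<p_k<1$, and
$-\log\tau\le CH$. In this basis define the Kubo--Mori norm by
$$
\|A\|_\tau^2=\int_0^\infty h_A(\lambda)\,d\lambda,\qquad
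h_A(\lambda)=\sum_{k,l}\frac{|A_{kl}|^2}{(p_k+\lambda)(p_l+\lambda)}.
$$
The right-hand side of \eqref{const} equals $\frac12\|K\|_\tau^2$. Since
$1\le\int_0^\infty\frac{d\lambda}{(p_k+\lambda)(p_l+\lambda)}\le(p_kp_l)^{-1/2}$, we have
\begin{equation}\label{km}
\|A\|_2\le\|A\|_\tau\le\|\tau^{-1/4}A\tau^{-1/4}\|_2.
\end{equation}
The next inequality lets one part of $\rho-\tau$ enter quadratically and the other part linearly,
with no logarithmic loss.

\begin{proposition}\label{ent}
$a)$ If $\rho=\tau+A+B$ is a state and $A,B$ are self-adjoint, then
$$
D(\rho\|\tau)\le\|A\|_\tau^2+C\|B\|_{[2]}.
$$

$b)$ Let $\rho_n=\tau+A_n+B_n$ be such decompositions. Suppose that $n\|B_n\|_{[2]}\to0$ and
$\|\sqrt n\,A_n-K\|_\tau\to0$, where $\|K\|_\tau<\infty$. Then
$nD(\rho_n\|\tau)\to\frac12\|K\|_\tau^2$.
\end{proposition}

\begin{proof}
A prime will denote the compression to the finite-dimensional subspace $\{N\le T\}$. By a lemma of
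Lindblad [Li], the quantities
$$
D'=\Tr\big(\rho'\log\rho'-\rho'\log\tau'-\rho'+\tau'\big)
$$
increase to $D(\rho\|\tau)$ as $T\to\infty$. Put $G=\rho'-\tau'$ and $S_u=\tau'+uG$, so that
$(1-u)\tau'\le S_u\le1$. On self-adjoint matrices consider the positive symmetric form
$$
\Phi(A,B)=\int_0^1(1-u)\int_0^\infty
\Tr A(S_u+\lambda)^{-1}B(S_u+\lambda)^{-1}\,d\lambda\,du.
$$
Recall that $\frac d{du}\log S_u=\int_0^\infty(S_u+\lambda)^{-1}G(S_u+\lambda)^{-1}d\lambda$.
Integration by parts gives
$$
\Phi(B,G)=\Tr BY,\qquad Y=\int_0^1(\log S_u-\log\tau')\,du.
$$
The derivative of $\Tr(S_u\log S_u-S_u\log\tau'-S_u+\tau')$ equals $\Tr G(\log S_u-\log\tau')$.
Therefore $D'=\Tr GY=\Phi(G,G)$.

The logarithm is operator monotone, so $-1\le Y\le-\log\tau'$. Thus $\pm Y\le CH'$, and
$|\Phi(B',G)|\le C\|B\|_{[2]}$. Also $2\Phi(A',G)\le\Phi(A',A')+\Phi(G,G)$. As $G=A'+B'$, we get
\begin{equation}\label{Dp}
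D'\le\Phi(A',A')+C\|B\|_{[2]},
\end{equation}
with $C$ independent of $T$.

For self-adjoint $A$, the quantity $\Tr ASAS$ increases with $S\ge0$. Since
$S_u+\lambda\ge(1-u)\big(\tau'+\frac\lambda{1-u}\big)$, it follows that
\begin{equation}\label{res}
\Tr\big(A'(S_u+\lambda)^{-1}\big)^2\le\frac1{(1-u)^2}\,h_A\Big(\frac\lambda{1-u}\Big).
\end{equation}
Integrating, we find $\Phi(A',A')\le\|A\|_\tau^2$. With \eqref{Dp}, this proves $a)$.

In case $b)$, the operator norm $\delta_n$ of $\rho_n-\tau$ tends to zero, by \eqref{km}. For
$\lambda\ge\sqrt{\delta_n}$ we have $S_u+\lambda\ge(1-\sqrt{\delta_n})(\tau'+\lambda)$. For smaller
$\lambda$ we use \eqref{res}. Hence, uniformly in $T$,
$$
\Phi(K',K')\le\frac{\|K\|_\tau^2}{2(1-\sqrt{\delta_n})^2}
+\int_0^1\int_0^{\sqrt{\delta_n}/(1-u)}h_K(\lambda)\,d\lambda\,du.
$$
The last integral tends to zero by dominated convergence. Moreover,
$$
\sqrt n\,\Phi(A_n',A_n')^{1/2}\le\Phi(K',K')^{1/2}+\|\sqrt n\,A_n-K\|_\tau.
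$$
So \eqref{Dp} gives $\limsup nD(\rho_n\|\tau)\le\frac12\|K\|_\tau^2$.

For fixed $T$ we have $\sqrt n\,G\to K'$ and $S_u\to\tau'$ uniformly in $u$. Thus
$nD'\to\frac12\|K'\|_\tau^2$. Letting $T\to\infty$ gives the matching lower bound.
\end{proof}

As before, we write $\|\hat A\|_\tau$ for $\|A\|_\tau$.

\begin{lemma}\label{kmg}
For a fixed polynomial $P$, fixed $k$, and all $x$,
$$
\|P\,e^{i\la x,\cdot\ra}\hat\tau_k\|_\tau\le Ce^{C|x|^2}.
$$
\end{lemma}

\begin{proof}
The operator in question is a linear combination of operators $MW_x\tau_kW_x^*M'$, where $M,M'$
are monomials in $R$. In the number basis $M$ is a band matrix whose entries grow polynomially.
Hence $\tau^{-1/4}M\tau^{1/3}$ is bounded, and
$$
\|\tau^{-1/4}MW_x\tau_k^{1/2}\|_2^2\le C\,\Tr\tau^{-2/3}W_x\tau_kW_x^*.
$$
In view of \eqref{km}, it suffices to bound this trace. It is a product over the modes. For a
one-mode thermal state $\tilde\tau$ with mean photon number $\tilde\theta$,
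$$
\Tr(1+y)^NW_x\tilde\tau W_x^*=\frac1{1-y\tilde\theta}\,
\exp\Big\{\frac{y|x|^2}{4(1-y\tilde\theta)}\Big\},\qquad0\le y<1/\tilde\theta.
$$
Indeed, $\tilde\tau$ is a Gaussian mixture of translates of the vacuum, and in the translate by
$x$ the photon number is Poisson with mean $|x|^2/4$. In mode $j$ we need
$1+y=(1+1/\theta_j)^{2/3}$, and we have $\tilde\theta\le\theta_j$. Thus
$y\tilde\theta\le y\theta_j<1$, which gives the claim.
\end{proof}

\section{{\bf Proof of Theorem 1.3}}

Introduce the tail function
$$
\Theta(T)=\E\,|X|^2\,1_{\{|X|^2>T\}}.
$$

{\bf The linear term.} Let $\beta_s<\infty$, $2<s\le4$. Fix $\ep>0$, with $\ep<s-3$ if $s>3$. By
\eqref{Trep},
$$
\hat T_1=n\,\E\big(\RR_{X/\sqrt n}-\RR_{Z/\sqrt n}\big)\,\hat\tau_1.
$$
For a small constant $c>0$ put $\mathcal E_n=\{|X|^2\le cn\log n\}$. Write $T_1=A_n+B_n$, where
$$
\hat B_n=n\,\E\,\RR_{X/\sqrt n}\,1_{\mathcal E_n^c}\;\hat\tau_1.
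$$
Both operators are self-adjoint. Lemma \ref{wei} with $r=2$ gives
\begin{equation}\label{Bn}
\|B_n\|_{[2]}\le C\,\Theta(cn\log n).
\end{equation}

By Lemma \ref{kmg} and the integral formula for the remainder,
$\|\RR^r_x\hat\tau_1\|_\tau\le C|x|^{r+1}e^{C|x|^2}$. If $c$ is small enough and $s\le r+1$, this
is at most $C|x|^sn^{\ep/2}$ for $|x|^2\le c\log n$. The same estimate gives
$\E\,\|\RR^r_{Z/\sqrt n}\hat\tau_1\|_\tau=O(n^{-(r+1)/2})$. For $s\le3$ we take $r=2$ and obtain
\begin{equation}\label{An1}
\|A_n\|_\tau=O\big(n^{-(s-2-\ep)/2}\big).
\end{equation}
For $s>3$ we take $r=3$. The third moments of $Z$ vanish, so
$$
\Big\|\sqrt n\,\hat A_n+\frac i6\,\E\,\la X,\cdot\ra^31_{\mathcal E_n}\;\hat\tau_1\Big\|_\tau
=O\big(n^{-(s-3-\ep)/2}\big).
$$
The coefficients of the cubic polynomial here converge to those of $\kappa$. Also
$\hat\tau-\hat\tau_1=\E\,(e^{i\la Z,\cdot\ra/\sqrt n}-1)\,\hat\tau_1$, so Lemma \ref{kmg} shows that
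$\|P(\hat\tau-\hat\tau_1)\|_\tau\to0$ for every polynomial $P$. Therefore $\|K\|_\tau<\infty$ and
\begin{equation}\label{An2}
\|\sqrt n\,A_n-K\|_\tau\to0\qquad(s>3).
\end{equation}

Now $\rho_n=\tau+A_n+(B_n+r_2)$. Theorem \ref{T4}, with the moment of order $\min\{s,3\}$, gives
$\|r_2\|_{[2]}=O(n^{-(s-2)}+n^{-1})$. From Proposition \ref{ent}\,$a)$ and
\eqref{Bn}--\eqref{An2} we conclude that
\begin{equation}\label{up}
D_n\le C\big(\Theta(cn\log n)+n^{-(s-2)+\ep}+n^{-1}\big).
\end{equation}

\smallskip
{\bf Proof of $a)$.} Write $\rho_n=\tau+T_1+T_2+r_3$. By Theorem \ref{T4},
$\|r_3\|_{[2]}=O(n^{-3/2})$. Split $T_2=\tilde A_n+\tilde B_n$, where $\tilde A_n$ is the part of the
integral \eqref{Trep} over $|x_1|,|x_2|\le1$. Lemma \ref{kmg}, and Lemma \ref{wei} with $r=3$, give
\begin{align*}
\|\tilde A_n\|_\tau&\le Cn^2\Big(\int|x|^3\,d|\mu_n|\Big)^2=O(n^{-1}),\\
\|\tilde B_n\|_{[2]}&\le Cn^2\int|x|^3\,d|\mu_n|\int|x|^4\,d|\mu_n|=O(n^{-3/2}).
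\end{align*}
By \eqref{Bn}, $\|B_n\|_{[2]}=O(1/(n\log n))$. In view of \eqref{An2}, Proposition \ref{ent}\,$b)$
applies to the pair $A_n+\tilde A_n$ and $B_n+\tilde B_n+r_3$. It yields \eqref{const}.

\smallskip
{\bf Proof of $b)$.} Here $\Theta(T)=o(T^{-(s-2)/2})$, and we use \eqref{up} with $\ep<(s-2)/2$.

\smallskip
{\bf Proof of $c)$.} Given $N=k$, the variable $|X|^2/4$ has the Gamma law with shape $k+m$. Hence,
with $\pi(T)=\Tr\sigma1_{\{N>T\}}$,
$$
\pi(T)\le C\,\P\{|X|^2>4T\},\qquad\P\{|X|^2>16T\}\le\pi(T)+Ce^{-T}.
$$
The operators $H$ and $1+N$ commute and are comparable. So \eqref{tail} is equivalent to the same
bound for $\P\{|X|^2>T\}$, and therefore to
\begin{equation}\label{th}
\Theta(T)=O\big(T^{-\alpha}\log^\alpha T\big).
\end{equation}
If \eqref{tail} holds, then $\beta_s<\infty$ for $s=2+\frac32\alpha$. Now \eqref{up} with
$\ep=\alpha/4$ (or a smaller $\ep$, if $s>3$ requires it) gives $D_n=O(n^{-\alpha})$.

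For the converse, recall that a measurement does not increase the relative entropy [O-P]. By
\eqref{Yn} and the variational formula for the classical relative entropy,
$$
D_n\ge\E\,h(Y_n)-\log\E\,e^{h(Z)}
$$
for every measurable $h\ge0$ with $\E\,e^{h(Z)}<\infty$. Take
$h(y)=c_0|y|^21_{\{|y|^2>M\log n\}}$, where $\E\,e^{2c_0|Z|^2}<\infty$ and $M=2/c_0$. Then
$\log\E\,e^{h(Z)}\le Cn^{-2}$.

Put $T=4Mn\log n$. For $k=1,\dots,n$ consider the disjoint events
$$
|X^{(k)}|^2>T,\qquad\max_{j\ne k}|X^{(j)}|^2\le T,\qquad\Big|\sum_{j\ne k}X^{(j)}\Big|^2\le T/4.
$$
The last two conditions are independent of $X^{(k)}$. By Chebyshev's inequality they hold with
probability at least $\frac12$ for large $n$. On the $k$-th event
$|Y_n|^2\ge|X^{(k)}|^2/(4n)>M\log n$. Thus $\E\,h(Y_n)\ge c_0\Theta(T)/8$, and
$$
\Theta(4Mn\log n)\le C\,(D_n+n^{-2}).
$$
Since $\Theta$ is non-increasing, $D_n=O(n^{-\alpha})$ implies \eqref{th}. \qed

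\section{{\bf Proof of Theorems 1.1 and 1.2}}

From now on the constants $C$ are absolute again.

\smallskip
{\bf Proof of Theorem \ref{T1}.} Put $v_k(z)=\hat\sigma_k(\sqrt{t_k}\,z)$, and let $\gamma_k$ be the
Gaussian factor with the same weight and covariance. We replace the $v_k$ by the $\gamma_k$ one at a
time, in a random order. Randomized versions of Lindeberg's method are known classically, see [D-Z].

Let $\omega_1,\dots,\omega_n$ be independent and uniform on $(0,1)$. Almost surely,
$$
\hat\rho-\hat\tau=\sum_{k=1}^n(v_k-\gamma_k)F_k,\qquad
F_k=\prod_{\omega_j<\omega_k}\gamma_j\prod_{\omega_j>\omega_k}v_j.
$$
By Corollary \ref{reg}\,$c)$, every $F_k$ is $8\nu$-regular. This improves once enough Gaussian
factors have been collected.

Put $\ell_k=t_k^{s/2}\,\Tr\sigma_kH^{s/2}$ and $U_k=t_kV^{-1/2}V_kV^{-1/2}$. Then $\sum U_k=I$ and
$$
\|U_k\|_2\le{\rm tr}\,U_k=t_k\,\Tr\sigma_kH\le\ell_k^{2/s}.
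$$
For independent centered vectors $\eta_k$ in a Hilbert space and $1\le p\le2$, symmetrization gives
$\E\,\|\sum\eta_k\|^p\le2^p\sum\E\,\|\eta_k\|^p$. Apply this with $p=s/2$ and
$\eta_k=(1_{\{\omega_k\le u\}}-u)U_k$, for which $\E\,\|\eta_k\|_2^p\le2u\ell_k$. By Markov's
inequality, the relation
\begin{equation}\label{good}
\sum_{\omega_k\le u}t_kV_k\ge\frac u2\,V
\end{equation}
fails with probability at most $Cu^{1-s/2}L_s$.

Sum this bound over the numbers $u=2^{-j}$ in $[\nu^{-2}/2,1]$. The total is at most
$C\nu^{s-2}L_s/(s-2)$. We may assume that it is at most $\frac14$, since otherwise \eqref{BE} follows
from $\|\rho-\tau\|_1\le2$. Next,
$$
\E\sum_k\ell_k\min\{\nu,\omega_k^{-1/2}\}^s
=L_s\int_0^1\min\{\nu,u^{-1/2}\}^s\,du\le\frac s{s-2}\,\nu^{s-2}L_s.
$$
Hence we can fix distinct values $\omega_k$ such that \eqref{good} holds for all these $u$, and
$$
\sum_k\ell_k\min\{\nu,\omega_k^{-1/2}\}^s\le\frac{6}{s-2}\,\nu^{s-2}L_s.
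$$

If $\omega_k\ge\nu^{-2}$, use \eqref{good} with the dyadic $u\in[\omega_k/2,\omega_k)$. It shows that
$F_k$ contains a Gaussian factor with covariance at least $\omega_kV/4$. By Corollary \ref{reg}, each
$F_k$ is therefore $C\min\{\nu,\omega_k^{-1/2}\}$-regular. Proposition \ref{rep} and Lemma \ref{mom}
give
$$
\|(v_k-\gamma_k)F_k\|_{(1)}\le C\ell_k\min\{\nu,\omega_k^{-1/2}\}^s.
$$
Summation over $k$ proves \eqref{BE}. \qed

\medskip
{\bf Proof of Theorem \ref{T2}.} Let $v,\gamma$ be as in \eqref{Tk}, and put
$\Delta_n=\|\rho_n-\tau\|_1$. Let $\ep_n=\beta_sn^{-(s-2)/2}$ if $s\le3$, and $\ep_n=\sqrt{\beta_4/n}$
if $s=4$. Note that $\beta_s\ge(2m)^{s/2}\ge1$.

\smallskip
{\bf The initial bound.} We claim that there is an integer $n_0$ such that
\begin{equation}\label{n0}
64\le n_0\le C_s\,\nu^2\beta_s^{2/(s-2)},\qquad\Delta_n\le\tfrac1{64}\quad\text{for all }n\ge n_0,
\end{equation}
where $C_s$ depends on $s$ alone. For $s\le3$ this follows from Theorem \ref{T1}.

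Let $s=4$ and $n\ge64\,\nu^2\beta_4$. The factors
$$
f_1(z)=v(z)^8,\qquad f_2(z)=v(2z)\,\gamma(z)^4
$$
have the same weight $8/n$, the same covariance, and the same third derivatives at zero. The advantage
of $f_2$ is that half of its weight is Gaussian. By Minkowski's inequality and Lemma \ref{mom},
$M_4(f_1)+M_4(f_2)\le C\beta_4/n^2$.

Write $n=8J+r$ with $0\le r<8$. In $v^n=f_1^Jv^r$, replace the copies of $f_1$ by $f_2$ one at a time.
After $j$ replacements, the product of the other factors contains $\gamma^{4j}$. By Corollary \ref{reg},
it is $C\min\{\nu,\sqrt{n/j}\}$-regular. Proposition \ref{rep} with $s=4$ gives
$$
\|v^n-f_2^Jv^r\|_{(1)}\le\frac{C\beta_4}{n^2}\sum_{j\ge0}\min\Big\{\nu^4,\frac{n^2}{j^2}\Big\}
\le\frac{C\nu^2\beta_4}n.
$$
The product $f_2^Jv^r$ contains the factor $\hat\tau^{1/4}$, because $4J\ge n/4$. So we can replace its
$J+r$ non-Gaussian factors by Gaussian ones, using Proposition \ref{rep4}. This costs at most $C\ep_n$.
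Thus $\Delta_n\le C\nu^2\beta_4/n+C\ep_n$, and \eqref{n0} holds with some $n_0\ge\beta_4$.

\smallskip
{\bf Linear and quadratic terms.} Let $n>2n_0$, $k=[n/2]$ and $l=n-k$. Then
$$
v^n-\gamma^n=(v^k-\gamma^k)\gamma^l+\gamma^k(v^l-\gamma^l)+(v^k-\gamma^k)(v^l-\gamma^l).
$$
Both $\gamma^k$ and $\gamma^l$ contain the factor $\hat\tau^{1/4}$. We telescope the first two terms and
apply Proposition \ref{rep} if $s\le3$, or Proposition \ref{rep4} if $s=4$. The last term is estimated by
\eqref{mult}, since $\|v^k-\gamma^k\|_{(k/n)}=\Delta_k$. With an absolute constant $C_0$, this gives
\begin{equation}\label{rec}
\Delta_n\le C_0\ep_n+\Delta_k\Delta_l.
\end{equation}

Put $q=8^{-1/n_0}$. We show by induction that $\Delta_n\le2C_0\ep_n+q^n$ for $n\ge n_0$. For $n\le2n_0$
this follows from \eqref{n0}. For larger $n$ we have $k,l\ge n_0$ and $\ep_k,\ep_l\le\sqrt3\,\ep_n$. Hence
\begin{align*}
\Delta_k\Delta_l&\le2C_0\ep_k\Delta_l+q^k\big(2C_0\ep_l+q^l\big)\\
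&\le2\sqrt3\,\big(\tfrac1{64}+\tfrac18\big)C_0\ep_n+q^n\le C_0\ep_n+q^n,
\end{align*}
and \eqref{rec} completes the induction. For $n<n_0$ we have $\Delta_n\le2\le16\,q^n$. In view of the
bound on $n_0$ in \eqref{n0}, this proves \eqref{iid3} and \eqref{iid4}. \qed

\begin{remark}\label{sharp}
For $b\ge1$ and $0<p\le1$, let $\sigma$ be the mixture of translates of the vacuum given by
$$
\hat\sigma(z)=\big(1-p+p\cos(bz_1/\sqrt p)\big)\,g(z).
$$
Here $V={\rm diag}(1+b^2,1,\dots,1)$ and $\nu^2=1+b^2$. In the translate of the vacuum by $x$, the
$L^2$-norm of $H$ is at most $\sqrt3\,(2m+|x|_V^2)$. Therefore, for $2<s\le4$ and $p\le m^{-s/(s-2)}$,
$$
\beta_s\le C\big(m^{s/2}+p^{1-s/2}\big)\le Cp^{1-s/2}.
$$
At the point $z=(2\pi\sqrt{np}/b,0,\dots,0)$ we have $\hat\rho_n(z)=g(z)$ and
$\hat\tau(z)=e^{-2\pi^2np}g(z)$. Since $|\hat A|\le\|A\|_1$, it follows that for $n\ge1/p$
$$
\|\rho_n-\tau\|_1\ge\frac12\,e^{-2\pi^2np/b^2}
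\ge\frac12\exp\Big\{-\frac{C_s\,n}{\nu^2\beta_s^{2/(s-2)}}\Big\}.
$$
So the exponents in \eqref{iid3}--\eqref{iid4} have the right order. For $n$ of order $b^2/p$ the distance
stays away from zero, while $\nu^{s-2}L_s$ stays bounded. Hence $\nu^{s-2}$ in \eqref{BE} cannot be replaced
by $o(\nu^{s-2})$. Finally, $s=4$, $b=1$ and $p=m^{-2}$ give states with $\nu^2=2$ and $\beta_4\le Cm^2$ for
which the Gaussian approximation fails at $n=m^2$.
\end{remark}

\end{document}
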